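\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Bp}{B^+_{dR}}
\newcommand{\Qbar}{\overline{\Q}_p}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thA}{Theorem A}
\theoremstyle{definition}
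\newtheorem{remk}[thm]{Remark}

\title[A short proof of Fontaine's equivalence]{Almost $C_p$-representations and equivariant sheaves:\\ a short proof of Fontaine's equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent Abstract: {\it For a finite extension $K$ of $\Q_p$, Fontaine showed that global sections identify the $G_K$-equivariant coherent sheaves with non-negative slopes on the Fargues--Fontaine curve with the effective almost $C_p$-representations of $G_K$. We give a short proof of this theorem and of the resulting equivalence of derived categories. It assumes nothing about almost $C_p$-representations beyond their definition. The inputs are the basic geometry of the curve, Tate--Sen theory and Tate's local duality.}

\section{Introduction}

\subsection{} Let $K\subset\Qbar$ be a finite extension of $\Q_p$, let $G_K={\rm Gal}(\Qbar/K)$, and let $C=C_p$ be the completion of $\Qbar$. We write $X$ for the curve attached to $\Q_p$ and $C^\flat$ by Fargues and Fontaine \cite{FF}. Coherent $\cO_X$-modules carrying a continuous semi-linear action of $G_K$ form an abelian category $\cM(G_K)$. An object is {\it effective} when its Harder--Narasimhan slopes are all $\geq0$, torsion having slope $+\infty$. The effective objects form the full subcategory $\cM^{\geq0}(G_K)$.

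\subsection{} Let $\cB(G_K)$ be the category of continuous linear representations of $G_K$ on $\Q_p$-Banach spaces. Following \cite{Fo03}, an object $V$ is an {\it almost $C_p$-representation} if $V/U_+\simeq C^d/U_-$ for some $d\geq 0$ and some finite dimensional subrepresentations $U_+\subset V$ and $U_-\subset C^d$. These objects form the full subcategory $\cC(G_K)$.

By a {\it torsion representation} we mean a $\Bp$-module of finite length with a continuous semi-linear action of $G_K$. Its underlying Banach representation lies in $\cC(G_K)$; this is reproved below. An object of $\cC(G_K)$ is {\it effective} if it is isomorphic to a subobject of a torsion representation. The effective objects form the full subcategory $\cC^{\geq0}(G_K)$. We prove the main result of \cite{Fo20}:

\begin{thA}[Fontaine] For every $\cF\in\cM(G_K)$, the space $\cF(X)$ is an effective almost $C_p$-representation. The functor
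$$\cM^{\geq0}(G_K)\lra\cC^{\geq0}(G_K)\ \ ,\ \ \cF\mapsto\cF(X)$$
is an equivalence of categories.
\end{thA}

View $C$ also as a skyscraper sheaf at the point $\infty$ of $X$. Call $\cE\in\cM(G_K)$ {\it elementary} if there is an exact sequence
$$0\lra\cO_X\otimes U\lra\cE\lra C^d\lra0$$
with $U$ a finite dimensional representation. Likewise, call a Banach representation {\it elementary} if it is an extension of some $C^d$ by such a $U$. Theorem A will be a formal consequence of two facts:

-- every effective sheaf is the quotient of an elementary sheaf by a subobject of the form $\cO_X\otimes U$;

-- morphisms out of $C$, and extensions of $C$ by finite dimensional representations, are the same for sheaves as for Banach representations.

The first comes from one linear equivalence of divisors, $n\infty_0\sim\infty_1+\dots+\infty_n$, on a finite cover of $X$. The two halves of the second come from a single dimension count.

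\subsection{Contents} In \S2 we list the results we quote and draw two consequences of Sen's theory. The two facts above are proved in \S3 and \S4, and Theorem A in \S5. In \S6 we deduce the other conclusions announced in \cite{Fo20}: the derived equivalence, and the description of each of $\cM(G_K)$ and $\cC(G_K)$ as a tilt of the other.

\subsection{A remark on earlier work} The proof in \cite{Fo20} starts from the structure theory of \cite{Fo03}: full faithfulness on torsion representations (th.~3.1), their extensions by finite dimensional representations (prop.~3.7), the abelian category $\cC(G_K)$ with its dimension and height (th.~5.1), almost split extensions (th.~5.2), and the almost isomorphism of every torsion representation with some $C^d$ (th.~5.3). It then embeds $B_e$-representations in a category of ind-Fr\'echet representations, constructs three kinds of hulls, and carries out a d\'evissage on each side.

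None of these results or constructions is assumed here. Some of the statements are recovered along the way, and they are Fontaine's. In particular, Theorem \ref{thC} is essentially a special case of th.~3.1 and prop.~3.7 of \cite{Fo03}, Proposition \ref{abelian} is part of its th.~5.1, and Lemma \ref{embed} is a weak form of the Sen theory over $\Bp$ of \cite{Fo04}. To the best of our knowledge, two ideas used below also go back to \cite{Fo03}: computing extensions by local duality, and producing almost isomorphisms from Lubin--Tate periods.

Presentations by elementary objects, and Lemma \ref{coord}, are modelled on Colmez's finite dimensional Banach Spaces \cite{Co}. For those spaces the analogue of \S6 is a theorem of Le Bras \cite{LB}. In the language of $B$-pairs, Berger \cite{Be} had attached almost $C_p$-representations to equivariant vector bundles before \cite{Fo20}.

Our contribution is the argument: the direct construction of presentations in \S3, the count in \S4 which gives automatic linearity at the same time as the extensions, and the reduction of Theorem A to these two points.

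\subsection{Conventions and notations} Unadorned tensor products and dimensions are over $\Q_p$. The letter $U$, with or without decorations, always denotes a finite dimensional continuous $\Q_p$-representation, and $U^*$ is its dual. On $C^d$ the action is coordinatewise. Group cohomology is continuous. We abbreviate $\Hom_{\cM(G_K)}$ and $\Hom_{\cB(G_K)}$ to $\Hom_\cM$ and $\Hom_\cB$. By the open mapping theorem, a bijective morphism of $\cB(G_K)$ is an isomorphism; we use this without comment.

Let $\chi$ be the cyclotomic character of $G_K$, let $H_K$ be its kernel and $\Gamma=G_K/H_K$. Let $t\in\Bp$ be a generator of $\Z_p(1)$, and put
$$B_n=\Bp/t^n\Bp\ \ ,\ \ Q_n=t^{-n}\Bp/\Bp\ .$$

\section{The curve and Galois cohomology}

\subsection{Coherent $\cO_X$-modules}\label{curve} We use the following results of \cite{FF} (th.~6.5.2 and prop.~10.1.1 for the first two, th.~8.2.10 and prop.~8.2.3 for the third).

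\begin{itemize}
\item[(X1)] For each finite extension $E$ of $\Q_p$, the scheme $X_E=X\otimes E$ is integral, noetherian, regular of dimension $1$, and $H^0(X_E,\cO_{X_E})=E$. Closed points being given degree $1$, a divisor on $X_E$ is principal if and only if it has degree $0$.
\item[(X2)] The point $\infty\in X$ is fixed by $G_K$, its completed local ring is $\Bp$, and its complement is the spectrum of a principal ideal domain. All other closed points have infinite orbits.
\item[(X3)] A coherent $\cO_X$-module is the direct sum of its torsion and of stable bundles $\cO_X(\lambda)$ of slope $\lambda\in\Q$, where $\cO_X(0)=\cO_X$. The space $H^0(X,\cO_X(\lambda))$ is zero for $\lambda<0$ and infinite dimensional for $\lambda>0$. The space $H^1(X,\cO_X(\lambda))$ is zero exactly when $\lambda\geq0$.
\end{itemize}

By (X2), torsion objects of $\cM(G_K)$ are supported at $\infty$, and we identify them with torsion representations. For $\cF\in\cM(G_K)$, let $\cF^{>0}\subset\cF^{\geq0}$ be the steps of the Harder--Narasimhan filtration with slopes $>0$ and $\geq0$. They are stable under $G_K$, and $\cF^{\geq0}(X)=\cF(X)$. Quotients and extensions of effective objects are effective. From (X3) we get:

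\begin{itemize}
\item[(a)] $\cF$ is effective if and only if $H^1(X,\cF)=0$;
\item[(b)] $\cF(X)$ is finite dimensional if and only if $\cF^{>0}=0$, and in that case $\cF^{\geq0}=\cO_X\otimes\cF(X)$.
\end{itemize}

The space $\cF(X)$ embeds in the completed stalk $\cF^+_{dR}$ at $\infty$, a $\Bp$-module of finite type, and carries the induced topology. This makes $\cF\mapsto\cF(X)$ a functor to $\cB(G_K)$. Indeed, for $\cF=\cO_X(n\infty)$ one gets the usual Banach space $t^{-n}(B^+_{cris})^{\varphi=p^n}$. Forgetting the action, any $\cF$ embeds in some $\cO_X(n\infty)^r\oplus\cF_{\rm tors}$ with cokernel supported at $\infty$, so $\cF(X)$ is a closed subspace of a Banach space.

\subsection{The theorems of Tate and Sen} A {\it $C$-representation} is a torsion representation killed by $t$. We use two classical results.

\begin{itemize}
\item[(G1)] (\cite[\S3]{Ta}, \cite{Sen}.) For a $C$-representation $Z$, there are a finite extension $K'$ of $K$ in $K(\mu_{p^\infty})$ and a $\Gamma$-stable $K'$-subspace $D\subset Z^{H_K}$ such that $C\otimes_{K'}D=Z$ and the maps $H^i(\Gamma,D)\to H^i(G_K,Z)$ are bijective for all $i$. (This is Sen's module at a large enough finite level.)
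\item[(G2)] (\cite[II, \S5.2]{Se}.) Let $A$ be a finite $p$-primary $G_K$-module and $M=\Hom(A,\mu_{p^\infty})$. Then $H^1(G_K,M)$ is the Pontryagin dual of $H^1(G_K,A)$.
\end{itemize}

The cohomology groups of finite modules are finite. So (G2) passes to the limit and holds for every countable discrete $p$-primary torsion module $A$, with $M$ compact.

\begin{lemma}\label{h1} Let $Z$ be a $C$-representation and $Z^\vee$ its $C$-linear dual. Then $H^2(G_K,Z)=0$ and
$$\dim H^1(G_K,Z)\leq\dim(Z^\vee)^{G_K}<\infty\ .$$
\end{lemma}

\begin{proof} Take $D$ as in (G1). The group $\Gamma$ is the product of $\Z_p$ and a finite group. Hence $H^2(\Gamma,D)=0$, and $H^1(\Gamma,D)$ is isomorphic to the space of coinvariants of $D$. Through ${\rm Tr}_{K'/\Q_p}$, the dual of this space is $\Hom_{K'}(D,K')^\Gamma\subset(Z^\vee)^{G_K}$. Finiteness is (G1) for $Z^\vee$.
\end{proof}

\begin{lemma}\label{embed} Every torsion representation $W$ embeds, in $\cM(G_K)$, into $U\otimes Q_n$ for some $n\geq1$ and some $U$ on which $H_K$ acts trivially.
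\end{lemma}

\begin{proof} We first show, by induction on the length, that $W$ is generated over $\Bp$ by a finite dimensional subrepresentation of $W^{H_K}$. Let $Z$ be the kernel of $t$ on $W\neq0$. There are such generating subrepresentations $U'$ for $Z$, by (G1), and $U''$ for $W/Z$, by induction. Choose a $\Q_p$-linear lift $\sigma:U''\to W$. Then $c_g=g\sigma g^{-1}-\sigma$ is a cocycle with values in the $C$-representation $\Hom_{\Q_p}(U'',Z)$. By (G1), we can change $\sigma$ so that $c$ vanishes on $H_K$ and takes values in a finite dimensional subrepresentation $D$ of $\Hom_{\Q_p}(U'',Z^{H_K})$. The space $U'+\sigma(U'')+\sum_{h\in D}h(U'')$ is then as required.

Now choose $n\geq1$ with $t^nW=0$, and let $U_0$ be such a generating subrepresentation for $\Hom_{\Bp}(W,Q_n)$. Evaluation is an embedding $W\to U_0^*\otimes Q_n$.
\end{proof}

\section{Presentations of effective sheaves}

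\subsection{Elementary covers}

\begin{thm}\label{pres} For every effective $\cF\in\cM(G_K)$ there is an exact sequence
$$0\lra\cO_X\otimes U\lra\cE\lra\cF\lra0$$
in $\cM(G_K)$ with $\cE$ elementary.
\end{thm}

We call such a sequence a {\it presentation} of $\cF$.

\begin{lemma}\label{coord} Let $\cF\to C^N$ be a morphism of $\cM(G_K)$ and $S\subset C^N$ the image of $\cF(X)$. For some $I\subset\{1,\dots,N\}$, the projection $S\to C^I$ is onto and has finite dimensional kernel.
\end{lemma}

\begin{lemma}\label{move} Every torsion representation embeds, in $\cM(G_K)$, into one which has a presentation.
\end{lemma}

\begin{proof}[The lemmas imply the theorem] For $m$ large, the kernel of $\cF\to\cF^+_{dR}/t^m\cF^+_{dR}$ is isomorphic to $(\cF/\cF_{\rm tors})(-m\infty)$ and has negative slopes. Thus
\begin{equation}\label{inj}
\cF(X)\lra\cF^+_{dR}/t^m\cF^+_{dR}\quad\text{is injective for }m\gg0 .
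\end{equation}
By Lemma \ref{move}, we get a morphism $\cF\to W$, injective on global sections, where $W=\cE'/(\cO_X\otimes U)$ and $\cE'$ is elementary, say with quotient $C^N$. The fibre product $\cE=\cF\times_W\cE'$ is an extension of $\cF$ by $\cO_X\otimes U$, hence is effective. We show that it is elementary.

As $\cE(X)$ injects into $\cE'(X)$, the map $\cE(X)\to C^N$ has finite dimensional kernel. By Lemma \ref{coord}, some projection $\cE(X)\to C^I$ is onto with finite dimensional kernel. So $\cE\to C^I$ is an epimorphism whose kernel $\cK$ has $H^1(X,\cK)=0$ and $\dim\cK(X)<\infty$. By (a) and (b), $\cK=\cO_X\otimes\cK(X)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{coord}] For $N=1$, the claim is that $S$ is finite dimensional or equal to $C$. If $\cF^{>0}\to C$ is zero, then $\cF(X)\to C$ factors through $(\cF/\cF^{>0})(X)$, which is finite dimensional by (b). Otherwise we have an exact sequence
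$$0\lra\cK\lra\cF^{>0}\lra C\lra0\ .$$
The non-zero quotient $\cF^{>0}/\cK^{\geq0}$ of $\cF^{>0}$ has positive degree, and this degree is the integer $1+\deg(\cK/\cK^{\geq0})$. All slopes of $\cK/\cK^{\geq0}$ are negative, so $\cK=\cK^{\geq0}$. Hence $H^1(X,\cK)=0$ and $S=C$.

In general, take $I$ maximal such that $S\to C^I$ is onto, and let $\cG$ be the kernel of $\cF\to C^I$. For $j\notin I$, the $j$-th coordinate $\cG(X)\to C$ is not onto, by maximality, so it has finite dimensional image. The image of $\cG(X)$ in $C^N$ is therefore finite dimensional, and it is the kernel of $S\to C^I$.
\end{proof}

\subsection{Moving a divisor}

\begin{proof}[Proof of Lemma \ref{move}] By Lemma \ref{embed}, we may take $W=U\otimes Q_n$ with $U$ a representation of $\Gamma$. It suffices to find a presentation of $W$ in $\cM(G_L)$ for some finite extension $L$ of $K$. Indeed, the induction functor $\cG\mapsto\bigoplus_{g\in G_K/G_L}g_*\cG$ is exact, commutes with $\cO_X\otimes-$, and sends $C$ to $C\otimes_KL\simeq C^{[L:K]}$. So it preserves presentations, and $W$ embeds in the object induced from its restriction. We are thus free to enlarge $K$.

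We shall build a trivial bundle on a cover of $X$ on which $G_K$ acts as on $U$ near one point above $\infty$, and trivially near the others.

\smallskip
\noindent{\it i) A character.} Let $E$ be the unramified extension of $\Q_p$ of degree $n+1$, and assume $E\subset K$. Then $E\otimes\Bp=(\Bp)^{n+1}$, with $G_K$ acting factor by factor. The factors correspond to the points $\infty_0,\dots,\infty_n$ of $X_E$ above $\infty$. By (X1), there is a rational function $s$ on $X_E$ with
$${\rm div}(s)=\infty_1+\dots+\infty_n-n\infty_0\ .$$
This divisor is invariant, so $g(s)/s\in E^\times$ for $g\in G_K$. Hence $G_K$ acts on $t/s\in E\otimes B_{dR}$ through a continuous character $\eta:G_K\to E^\times$. We have $t/s=(t^{n+1},1,\dots,1)\,u$ with $u$ a unit of $E\otimes\Bp$. In the ring $R=E\otimes B_n=B_n^{n+1}$ this gives
\begin{equation}\label{eta}
u\,\eta(g)=\delta(g)\,g(u)\ ,\quad\text{where }\ \delta(g)=(\chi(g)^{n+1},1,\dots,1)\ .
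\end{equation}

\smallskip
\noindent{\it ii) A representation.} After enlarging $K$, there is $\Theta\in\End_{\Q_p}(U)$ such that each $g\in G_K$ acts on $U$ as $\exp((n+1)\log\chi(g)\,\Theta)$. Let $R_k\subset R^\times$ be the inverse image of $(1+p^k\cO_C)^{n+1}$; it is a $G_K$-stable subgroup. Its elements have the form $1+p^ka+\nu$, with $\nu$ nilpotent and $a$ in the image of $A_{\rm inf}^{n+1}$, a bounded subring of $R$. So we can fix $k$ such that
$$x^\Theta=\exp(\log(x)\,\Theta)\in R\otimes\End_{\Q_p}(U)$$
converges for all $x\in R_k$. The map $x\mapsto x^\Theta$ is multiplicative and commutes with the action of $G_K$ on $R$.

Relation \eqref{eta} is unchanged if $u$ is multiplied by an element of $(K^\times)^{n+1}$, and $\Qbar$ is dense in $C$. Enlarging $K$ again, we may therefore assume that $u$ and all the $\delta(g)$ lie in $R_k$. Then so do the $\eta(g)$. Let $U'$ be the $E$-vector space $E\otimes U$ with $g$ acting as $\eta(g)^\Theta\in E\otimes\End_{\Q_p}(U)$.

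On $U'\otimes B_n=R\otimes U$, the element $g$ acts as $\eta(g)^\Theta\circ(g\otimes1)$. By \eqref{eta},
$$u^\Theta\circ\eta(g)^\Theta\circ(g\otimes1)=\delta(g)^\Theta\circ(g\otimes1)\circ u^\Theta\ .$$
So $u^\Theta$ identifies, equivariantly, the component of $U'\otimes B_n$ at $\infty_0$ with $U\otimes B_n$, and each of the other components with $B_n^{\dim U}$.

\smallskip
\noindent{\it iii) The presentation.} Consider the equivariant bundles $\cU=\cO_{X_E}\otimes_EU'$ and $\cE=\cU(n\infty_0)$ on $X_E$. Both $\cU$ and $s\,\cU=\cE(-\infty_1-\dots-\infty_n)$ are $G_K$-stable subsheaves of $\cE$. By ii),
$$\cE/\cU\simeq U\otimes Q_n=W\ \ ,\ \ \cE/s\,\cU\simeq C^{\,n\dim U}\ .$$
Take direct images on $X$. Then $\cU$ and $s\,\cU$ become $\cO_X\otimes U'$ and $\cO_X\otimes sU'$. The second isomorphism says that $\cE$ is elementary, and the first is a presentation of $W$.
\end{proof}

\subsection{Global sections}\label{sections} A Banach representation $V$ lies in $\cC(G_K)$ if and only if it is the quotient of an elementary representation by a finite dimensional subrepresentation. Indeed, if $V/U_+\simeq C^d/U_-$, then $\wh V=V\times_{C^d/U_-}C^d$ is elementary and $V=\wh V/U_-$. Conversely, if $\wh V/U\simeq C^d$ and $V=\wh V/U'$, then $\wh V/(U+U')$ is a quotient of both $V$ and $C^d$ by finite dimensional subrepresentations. In particular, $\cC(G_K)$ is stable under quotients by finite dimensional subrepresentations.

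\begin{cor}\label{almost} i) Effective objects of $\cM(G_K)$ are generated by their global sections.

ii) For every $\cF\in\cM(G_K)$, we have $\cF(X)\in\cC^{\geq0}(G_K)$.
\end{cor}

\begin{proof} Since $H^1(X,\cO_X)=0$, an elementary sheaf $\cE$ is generated by $\cE(X)$, and $\cE(X)$ is an elementary representation. Theorem \ref{pres} now gives i). For ii), we may replace $\cF$ by $\cF^{\geq0}$. A presentation gives $\cF(X)=\cE(X)/U\in\cC(G_K)$. This applies in particular to torsion representations, and \eqref{inj} shows that $\cF(X)$ is effective.
\end{proof}

\section{Morphisms from $C$ and extensions of $C$}

\subsection{A dimension count}

\begin{thm}\label{thC} i) For every $\cG\in\cM(G_K)$, the map $\Hom_\cM(C,\cG)\to\Hom_\cB(C,\cG(X))$ is bijective.

ii) Every elementary Banach representation is isomorphic to $\cE(X)$ for some elementary sheaf $\cE$.
\end{thm}

Write $\Ext^1_\cB(C,U)$ for the $\Q_p$-vector space of classes of extensions of $C$ by $U$ in $\cB(G_K)$.

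\begin{lemma}\label{vanish} If $\cG\in\cM(G_K)$ is a vector bundle, then $\Hom_\cB(C,\cG(X))=0$.
\end{lemma}

\begin{lemma}\label{bound} We have $\dim\Ext^1_\cB(C,U)\leq\dim(U\otimes C(-1))^{G_K}<\infty$.
\end{lemma}

\begin{proof}[The lemmas imply the theorem] For any $U$ and $n\geq1$, the sequence
\begin{equation}\label{fund}
0\lra\cO_X\otimes U\lra\cO_X(n\infty)\otimes U\lra U\otimes Q_n\lra0
\end{equation}
is exact and remains so on global sections. Pulling back the sequence of global sections defines the last of the linear maps
$$(U\otimes C(-1))^{G_K}=\Hom_\cM(C,U\otimes Q_n)\ \subset\ \Hom_\cB(C,U\otimes Q_n)\lra\Ext^1_\cB(C,U)\ .$$
A morphism in its kernel lifts to the global sections of $\cO_X(n\infty)\otimes U$, so is zero by Lemma \ref{vanish}. By Lemma \ref{bound}, {\it the inclusion and the last map are therefore both bijective}.

i) Injectivity is clear. Let $f:C\to\cG(X)$ be a morphism of $\cB(G_K)$. By Lemma \ref{vanish} for $\cG/\cG_{\rm tors}$, it takes values in $\cG_{\rm tors}$. By Lemma \ref{embed}, $\cG_{\rm tors}$ embeds in some $U\otimes Q_n$. As the inclusion above is an equality, $f$ is $\Bp$-linear, that is, a morphism of sheaves.

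ii) By additivity, every extension of $C^d$ by $U$ in $\cB(G_K)$ is obtained by pull-back along a morphism of sheaves $C^d\to U\otimes Q_1$. Take for $\cE$ the pull-back of \eqref{fund} along that morphism.
\end{proof}

\subsection{The vanishing and the bound}

\begin{proof}[Proof of Lemma \ref{vanish}] A non-zero rational function on $X$ fixed by an open subgroup of $G_K$ has its divisor supported at $\infty$, by (X2). It thus lies in $\Q_p$, by (X1). Let $V_0\subset\cG(X)$ be the space of sections with open stabiliser. Consider a minimal linear relation over the function field between elements of $V_0$, normalised so that one coefficient is $1$. Its coefficients are fixed by an open subgroup, hence lie in $\Q_p$. It follows that $\dim V_0\leq{\rm rank}\,\cG$, so a single open subgroup fixes all of $V_0$.

Let $f\in\Hom_\cB(C,\cG(X))$. Then $f(\Qbar)\subset V_0$. Given an integral element $x\in\Qbar$, choose a finite extension $L$ of $K$ containing $x$ such that $G_L$ fixes $V_0$. Let $L_m$ be the unramified extension of $L$ of degree $p^m$. We can write $x={\rm Tr}_{L_m/L}(y_m)$ with $y_m$ integral, and equivariance gives $f(x)=p^mf(y_m)$. Since $f(\cO_C)$ is bounded, $f(x)=0$. By density, $f=0$.
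\end{proof}

\begin{proof}[Proof of Lemma \ref{bound}] Let $T\subset U$ be a stable lattice, $T^*\subset U^*$ the dual lattice, and
$$Z=C\otimes U^*(1)\ \ ,\ \ N=\cO_C\otimes_{\Z_p}T^*(1)\ \ ,\ \ A=Z/N\ .$$
The module $A$ is countable and discrete. Its dual $M=\Hom(A,\mu_{p^\infty})$ is $\Hom_{\Z_p}(\cO_C,T)$ with the topology of pointwise convergence, and $M[1/p]$ is the space of continuous linear maps $C\to U$.

An extension of $C$ by $U$ has a continuous linear section $\sigma$. The maps $g\sigma g^{-1}-\sigma:C\to U$ are pointwise continuous in $g$, and they are uniformly bounded because $G_K$ is compact. After multiplication by a power of $p$, they form a continuous cocycle with values in $M$. The resulting class in $H^1(G_K,M)[1/p]$ is independent of $\sigma$, and vanishes only if there is an equivariant continuous section. This gives a linear injection
$$\Ext^1_\cB(C,U)\lra H^1(G_K,M)[1/p]\ .$$

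Put $r=\dim H^1(G_K,Z)$ and consider the exact sequence
$$H^1(G_K,N)\lra H^1(G_K,Z)\lra H^1(G_K,A)\lra H^2(G_K,N)\ .$$
Cocycles are bounded, so the image of the first map contains a lattice. Its cokernel is thus a quotient of $(\Q_p/\Z_p)^r$. By Lemma \ref{h1}, $H^2(G_K,Z)=0$. The differential from $1$-cochains to $2$-cocycles with values in $Z$ is then a surjection of Banach spaces, hence open, so a power of $p$ kills $H^2(G_K,N)$.

Dualising by (G2), we get a map $H^1(G_K,M)\to\Z_p^r$ whose kernel is killed by a power of $p$. Hence $\dim\Ext^1_\cB(C,U)\leq r$. As $Z^\vee=U\otimes C(-1)$, Lemma \ref{h1} concludes the proof.
\end{proof}

\section{The functor $\cF\mapsto\cF(X)$ on effective sheaves}

\subsection{Full faithfulness}

\begin{prop}\label{ff} Let $\cF,\cG\in\cM(G_K)$, with $\cF$ effective. The map
$$\Hom_\cM(\cF,\cG)\lra\Hom_\cB(\cF(X),\cG(X))$$
is bijective.
\end{prop}

\begin{proof} It is injective by Corollary \ref{almost} i). Choose a presentation $\cF=\cE/(\cO_X\otimes U')$. The two sides consist of the morphisms out of $\cE$, respectively $\cE(X)$, which kill $U'$. So we may assume that $\cF=\cE$ is elementary. Let $\pi:\cE\to C^d$ be an epimorphism with kernel $\cO_X\otimes U$.

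Let $f:\cE(X)\to\cG(X)$ be a morphism of $\cB(G_K)$. Its restriction to $U$ defines a morphism $\cO_X\otimes U\to\cG$. Form the push-out $\cP=\cG\oplus_{\cO_X\otimes U}\cE$, with its monomorphism $i:\cG\to\cP$ and its morphism $j:\cE\to\cP$. The map $j-if:\cE(X)\to\cP(X)$ kills $U$, so it equals $h\pi$ for some $h\in\Hom_\cB(C^d,\cP(X))$. By Theorem \ref{thC} i), $h$ is a morphism of sheaves. Thus $j-h\pi:\cE\to\cP$ is a morphism of sheaves inducing $if$ on global sections. Since $\cE$ is generated by its global sections, this morphism factors through $\cG$, and it induces $f$.
\end{proof}

\subsection{Subobjects in $\cC(G_K)$} For Theorem A, the next result serves only to identify the monomorphisms of $\cC(G_K)$ with the injective morphisms.

\begin{prop}\label{abelian} A morphism $f:V\to V'$ of $\cC(G_K)$ has closed image, and $\ker f$ and $V'/f(V)$ lie in $\cC(G_K)$. Hence $\cC(G_K)$ is abelian, and exactness in it is exactness of the underlying vector spaces.
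\end{prop}

\begin{proof} Write $V$ and $V'$ as quotients of elementary representations $\wh V$ and $\wh V'$ by finite dimensional ones (\S\ref{sections}). Replace $\wh V$ by $\wh V\times_{V'}\wh V'$, which is again elementary. Then $f$ lifts to $\hat f:\wh V\to\wh V'$, the map $\ker\hat f\to\ker f$ is onto with finite dimensional kernel, and $S=\hat f(\wh V)$ is the inverse image of $f(V)$. By Theorem \ref{thC} ii) and Proposition \ref{ff}, $\hat f$ comes from a morphism $\phi:\cE\to\cE'$ of elementary sheaves. By Corollary \ref{almost}, $\ker\hat f=(\ker\phi)(X)$ lies in $\cC(G_K)$, and hence so does $\ker f$.

Apply Lemma \ref{coord} to $\cE\to\cE'\to C^N$, the last map being the one which makes $\cE'$ elementary. We get $I$ such that the elementary representation $Y=\ker(\wh V'\to C^I)$ satisfies $S+Y=\wh V'$ and $\dim(S\cap Y)<\infty$. Let $Y'$ be a closed linear complement of $S\cap Y$ in $Y$. The continuous bijection $(\wh V/\ker\hat f)\oplus Y'\to\wh V'$ is a homeomorphism, so $S$ and $f(V)$ are closed. Finally $V'/f(V)\simeq Y/(S\cap Y)$ lies in $\cC(G_K)$.
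\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem A] After Corollary \ref{almost} and Proposition \ref{ff}, only essential surjectivity remains. Let $V\in\cC^{\geq0}(G_K)$, and choose an injective morphism from $V$ to a torsion representation $W$. By \S\ref{sections} and Theorem \ref{thC} ii), we have $V=\cE(X)/U$ with $\cE$ elementary. By Proposition \ref{ff}, the composite $\cE(X)\to V\to W$ comes from a morphism $\cE\to W$. Its kernel $\cK$ has $\cK(X)=U$, so $\cK^{\geq0}=\cO_X\otimes U$ by (b). The quotient $\cF=\cE/\cK^{\geq0}$ is effective, and $\cF(X)=\cE(X)/U=V$ because $H^1(X,\cO_X)=0$.
\end{proof}

\begin{remk} For any $V=\cE(X)/U$ in $\cC(G_K)$, with $\cE$ elementary, let $\cF_V$ be the cokernel of $\cO_X\otimes U\to\cE$. Proposition \ref{ff} gives $\Hom_\cM(\cF_V,\cG)=\Hom_\cB(V,\cG(X))$ for all $\cG\in\cM(G_K)$. So $V\mapsto\cF_V$ is the left adjoint which \cite{Fo20} builds from hulls. On $\cC^{\geq0}(G_K)$ it is a quasi-inverse of the equivalence.
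\end{remk}

\section{The categories $D^b(\cM(G_K))$ and $D^b(\cC(G_K))$}

\subsection{Exact sequences}

\begin{prop}\label{exact} A sequence $0\to\cF'\to\cF\to\cF''\to0$ of effective sheaves is exact if and only if its sequence of global sections is exact.
\end{prop}

\begin{proof} The condition is necessary by (a). Suppose that it holds. By Corollary \ref{almost} i), the sequence is a complex and $\cF\to\cF''$ is an epimorphism. Its kernel $\cK$ has $H^1(X,\cK)=0$, so is effective. The morphism $\cF'\to\cK$ is bijective on global sections, hence an isomorphism by Theorem A.
\end{proof}

\subsection{The derived equivalence and the two hearts} Let $\cM^{<0}(G_K)$ be the category of objects of $\cM(G_K)$ with negative slopes. Let $\cC^{<0}(G_K)$ be the category of objects of $\cC(G_K)$ with no non-zero morphism to a torsion representation.

\begin{thm} The equivalence of Theorem A extends to a triangulated equivalence
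$$\Phi:D^b(\cM(G_K))\lra D^b(\cC(G_K))\ .$$
Moreover:

i) $\Phi$ identifies $\cC(G_K)$ with the category of complexes of $\cM(G_K)$ having $H^{-1}$ in $\cM^{<0}(G_K)$, $H^0$ in $\cM^{\geq0}(G_K)$ and no other cohomology;

ii) $(\cC^{<0}(G_K),\cC^{\geq0}(G_K))$ is a torsion pair, and $H^1(X,-)$ is an equivalence $\cM^{<0}(G_K)\to\cC^{<0}(G_K)$;

iii) $\Phi$ identifies $\cM(G_K)$ with the category of complexes of $\cC(G_K)$ having $H^0$ in $\cC^{\geq0}(G_K)$, $H^1$ in $\cC^{<0}(G_K)$ and no other cohomology.
\end{thm}

\begin{proof} We use the following general fact and its dual \cite[\S13.2]{KS}. Let $\cJ$ be a full additive subcategory of an abelian category $\cA$, stable under quotients, such that every object of $\cA$ embeds in an object of $\cJ$. Then $D^b(\cA)$ is the quotient of the homotopy category $K^b(\cJ)$ by the complexes acyclic in $\cA$.

It applies to $\cM^{\geq0}(G_K)$, since $\cF$ embeds in the effective sheaf $\cF(m\infty)\oplus\cF^+_{dR}/t^m\cF^+_{dR}$ for $m\gg0$. Its dual applies to $\cC^{\geq0}(G_K)$, which is stable under subobjects and contains the elementary representations. In both subcategories, the acyclic bounded complexes are those obtained by splicing short exact sequences of effective objects. They correspond under Theorem A, by Proposition \ref{exact}. This gives $\Phi$.

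A two-term effective resolution of $\cF\in\cM(G_K)$ shows that $\Phi(\cF)$ has cohomology $H^0(X,\cF)$ and $H^1(X,\cF)$, in degrees $0$ and $1$. Now $(\cM^{\geq0}(G_K),\cM^{<0}(G_K))$ is a torsion pair. By \cite[I.2]{HRS}, the complexes in i) therefore form the heart of a bounded $t$-structure, and $(\cM^{<0}(G_K)[1],\cM^{\geq0}(G_K))$ is a torsion pair in this heart. The functor $\Phi$ sends both classes, hence the whole heart, into $\cC(G_K)$. Two nested hearts of bounded $t$-structures are equal, which proves i).

The image of this torsion pair has torsion-free class $\cC^{\geq0}(G_K)$. Its torsion class is the left orthogonal of $\cC^{\geq0}(G_K)$, namely $\cC^{<0}(G_K)$. This proves ii). The complexes in iii) then form the heart of a bounded $t$-structure. It contains $\Phi(\cM(G_K))$, so the two are equal.
\end{proof}

By ii), $\cC^{\geq0}(G_K)$ is stable under extensions in $\cC(G_K)$. With Proposition \ref{exact}, this shows that Theorem A is an equivalence of exact categories.

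\end{document}
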